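\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ctimes}{\mathbb{C}^\times}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\epsilon}{\varepsilon}
\title{Exponential Sums Equations without Additive Freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gallinaro proved Zilber's Exponential-Algebraic Closedness Conjecture for products $L\times W$ of a linear space and a subvariety of the multiplicative group. His theorem requires $L$ to lie in no rational hyperplane. We show that, for multiplicatively free $W$, it is enough to avoid finitely many hyperplanes, which depend only on the number of variables and the degree of $W$. This is unconditional unless the equations contain a polynomial subsystem of a specific kind, and in that case it follows from the Conjecture on Intersections with Tori. The main step is algebraic: under the same assumptions, every coset of a subtorus of complementary dimension meets $W$ in almost as many points as a generic coset does. In particular, for a large class of sparse polynomial systems Bernstein's bound is asymptotically attained for every choice of non-zero coefficients. The proofs use tropical geometry, Ax's theorem and auxiliary polynomials.
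\end{abstract}

\section{Introduction}

Zilber conjectured that the complex exponential field is \textit{quasiminimal}: every definable set of complex numbers should be countable or have countable complement. Bays and Kirby \cite{BK18} reduced this to the \textit{Exponential-Algebraic Closedness Conjecture} of \cite{Zil05}, according to which every free and rotund subvariety of $\C^n\times(\ctimes)^n$ meets the graph of $\exp$. That conjecture is open. It is known when the projection to $\C^n$ is dominant \cite{BM,AKM} or is a curve \cite{MM}. Extending work of Zilber \cite{Zil02}, Gallinaro \cite{Gal23} proved it for the varieties which encode systems of exponential sums equations: if $L\leq\C^n$ is a linear space, $W\subseteq(\ctimes)^n$ is a variety, and $L\times W$ is rotund and additively free, then $\exp(L)$ meets $W$.

\textit{Additive freeness} means that $L$ lies in no hyperplane defined over $\Q$. This is an infinite list of conditions. The spaces that it excludes are Zariski-dense in the Grassmannian, and among them are all proper rational subspaces, which correspond to systems of polynomial equations. Some of the conditions are necessary, since $e^z-e^z=1$ has no solution. We ask whether finitely many of them suffice.

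The closest earlier result is due to Dill and Gallinaro \cite[Theorem 1.1]{DG}. They give a positive answer for a fixed $W$ when $L$ is rational and $W$ is \textit{geometrically non-degenerate}, meaning that its image in every quotient torus has the largest possible dimension. This already excludes the product of two plane curves.

Let us call $L$ \textit{$B$-free} if it lies in no hyperplane $m\cdot z=0$ with $m\in\Z^n$ and $0<|m|\leq B$, where $|m|=\max_i|m_i|$. Our main theorem is the following.

\begin{thm*}[Theorem \ref{main}]
For all $n$ and $\Delta$ there is $B$ with the following property. Let $W\subseteq(\ctimes)^n$ be a multiplicatively free variety and $Z\subsetneq W$ a closed subset, both defined by polynomials of degree at most $\Delta$. Let $L\leq\C^n$ be a $B$-free linear space such that $L\times W$ is rotund and has no $B$-rigid quotient. Then $\exp(L)\cap(W\setminus Z)\neq\varnothing$.

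If the Conjecture on Intersections with Tori holds, then the assumption on rigid quotients can be dropped.
\end{thm*}

Rigid quotients are defined in Definition \ref{rigid}. Informally, one occurs when some of the equations form a polynomial system with finitely many solutions, and a further monomial of small degree is a function of those solutions. There are none when $L$ is additively free, and none when $W$ is geometrically non-degenerate. So the unconditional statement contains both Gallinaro's case of the conjecture and the theorem of Dill and Gallinaro. It also covers spaces $L$ with any number of rational relations and degenerate varieties $W$, and it is uniform in the coefficients of $W$. Multiplicative freeness, which is not needed in \cite{Gal23}, cannot be omitted here (Example \ref{sharp}).

Most of the work concerns rational $L$, where $H=\exp(L)$ is a subtorus. There we prove more than existence. If $\dim H+\dim W=n$ and a generic coset of $H$ meets $W$ in $D$ points, then for large $B$ \textit{every} coset meets $W\setminus Z$ transversally in at least $(1-\epsilon)D$ points (Theorem \ref{rational}). No coset can have more than $D$ such points, so this is asymptotically sharp. It gives a form of Bernstein's theorem with no genericity assumption on the coefficients (Corollary \ref{bernstein}). Gallinaro's theorem is then used to pass from rational to arbitrary $L$.

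The statement one would like is the main theorem with no mention of rigid quotients, and we obtain that only conditionally. We also give no explicit value for $B$.

The proof moves a generic coset to the given one, one coordinate at a time, and bounds the number of intersection points lost at each step. Ax's theorem \cite{Ax} confines the lost points to unlikely intersections in quotient tori. These are counted with a polynomial that vanishes on them to high order in the directions of $L$. This device is borrowed from the greatest common divisor estimates of Noguchi, Winkelmann and Yamanoi \cite{NWY}; see also Corvaja and Zannier \cite{CZ}. For degenerate $W$ the resulting bound is only useful if the coordinates are suitably chosen and ordered. We find them by a rescaling argument similar to those used for Brascamp--Lieb inequalities \cite{BCCT}. Obtaining uniformity from Ax's theorem by compactness goes back to \cite{Zil02}, and elementary extensions are used for a similar purpose in \cite{DG}.

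Section \ref{prelim} contains the differential algebra, and Section \ref{eac} the definitions and some examples. The coordinates are chosen in Section \ref{tropical}. Section \ref{ratsec} treats rational $L$, and Section \ref{compsec} the general case.

\section{Some Preliminaries from Differential Algebra}\label{prelim}

Varieties are irreducible, and $T$ denotes the torus $\mathbb{G}_m^n$. A linear space keeps its name when scalars are extended. It is \textit{rational} if it is defined over $\Q$, and the \textit{hull} of a set of vectors is the smallest rational subspace containing it. For rational $S$ we write $T/S$ for $T/\exp(S)$, $W/S$ for the Zariski closure of the image of $W$ in $T/S$, and $L/S$ for $(L+S)/S$. The standard basis vectors are $e_1,\dots,e_n$.

For a smooth point $w$ of $W\subseteq T$, let $\Theta_w$ be the tangent space of $W$ at $w$, translated to the identity. At the generic point we write $\Theta_W$. This is the space of vectors $\partial w/w$, with $\partial$ a derivation of the function field, and $\dim W/S=\dim\Theta_W/S$.

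We need the following form of Ax's theorem. The proof is his.

\begin{lem}\label{ax}
Let $F$ be a field of characteristic zero, $\mathcal{D}$ a set of derivations with field of constants $F_0$, and $w\in T(F)$. Let $S$ be the hull of the vectors $\partial w/w$ for $\partial\in\mathcal{D}$, and let $L$ be a subspace defined over $F_0$ which contains them. Put $\Theta=\{\partial w/w\mid\partial\in\mathrm{Der}(F/F_0)\}$, a space of dimension $\trdeg(w/F_0)$. Then $S=\Theta+(L\cap S)$.
\end{lem}

\begin{proof}
A monomial $w^m$ is constant if and only if $m$ annihilates $S$. After a monomial change of coordinates we may discard the constant ones, and so assume that $S=F^n$ and that no non-trivial monomial is constant.

For $\nu\in F_0^n$ annihilating $L$, the form $\omega_\nu=\sum\nu_i\,dw_i/w_i\in\Omega_{F/F_0}$ is closed and vanishes on $\mathcal{D}$. Hence its Lie derivatives along $\mathcal{D}$ are zero. Suppose that, as $\nu$ runs over a basis, these forms are linearly dependent over $F$. Differentiating a shortest relation with one coefficient equal to $1$ shows that its coefficients are constant. So $\omega_\nu=0$ for some $\nu\neq0$. By \cite[Lemma 4]{Ax}, some non-trivial monomial is then constant, a contradiction. Thus the forms are independent, which says that $\Theta$ maps onto $F^n/L$.
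\end{proof}

\begin{coro}\label{axvar}
Let $W\subseteq T$ be a variety and $L$ a linear space, both over an algebraically closed field of characteristic zero. The hull $S$ of $L\cap\Theta_W$ satisfies $S=(L\cap S)+(\Theta_W\cap S)$.
\end{coro}

\begin{proof}
Apply Lemma \ref{ax} to the derivations of the function field with $\partial w/w\in L$.
\end{proof}

We write $K$ for the ultrapower of $\C$ along a non-principal ultrafilter on $\mathbb{N}$, and call ultraproducts of sets, curves, fields and so on \textit{internal}. Varieties and polynomials over $K$ are meant in the ordinary sense, and rational subspaces are always defined over $\Q$ itself. We use \textit{saturation} in the following form: if an internal set is covered by countably many internal sets, then it is covered by finitely many of them.

The next definition takes its terminology from matroid theory.

\begin{defn}
Let $W$ be a complex subvariety of $T$. A rational subspace $S$ is \textit{cyclic} if it is the hull of $\Theta_W\cap S$. Its \textit{closure} $\overline S$ is the largest rational subspace of $S+\Theta_W$. It is a \textit{flat} if $\overline S=S$.
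\end{defn}

Since $\overline S=S+(\Theta_W\cap\overline S)$, the closure of a cyclic subspace is a cyclic flat. Taking the closure does not change $\dim S-\dim(\Theta_W\cap S)$.

\begin{lem}\label{finite}
A variety $W$ has finitely many cyclic flats.
\end{lem}

\begin{proof}
Suppose $S^{(\nu)}$, $\nu\in\mathbb{N}$, are distinct cyclic flats, and let $L\leq K^n$ be their ultraproduct. Corollary \ref{axvar} over $K$ gives a rational $S$ with $L\cap\Theta_W\subseteq S\subseteq L+\Theta_W$. These inclusions are conditions on ranks of matrices, so they hold with $S^{(\nu)}$ in place of $L$ for almost all $\nu$. The first gives $S^{(\nu)}\subseteq S$ and the second gives $S\subseteq S^{(\nu)}$, a contradiction.
\end{proof}

\section{Exponential-Algebraic Closedness}\label{eac}

A variety $W\subseteq T$ is \textit{multiplicatively free} if it lies in no coset of a proper subtorus. The product $L\times W$ is \textit{rotund} if
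\begin{equation}\label{rot}
\dim W/S\geq\codim(L+S)\quad\text{for every rational }S.
\end{equation}
A closed subset of $T$ has \textit{complexity} at most $\Delta$ if it is defined by polynomials of degree at most $\Delta$. Translation does not change the complexity.

\begin{thm}[{\cite[Theorem 8.8 and Corollary 8.10]{Gal23}}]\label{gal}
If $L\times W$ is rotund and $L$ lies in no rational hyperplane, then $\exp(L)\cap W$ is Zariski-dense in $W$.
\end{thm}

The following criterion is essentially in \cite{Kir19} and \cite[Section 3]{Gal23}.

\begin{prop}\label{crit}
$L\times W$ is rotund if and only if $L+\Theta_W$ has dimension $n$.
\end{prop}

\begin{proof}
If $L+\Theta_W$ has dimension $n$, then projecting along $S$ gives (\ref{rot}). Conversely, take $S$ as in Corollary \ref{axvar}. Then $S\subseteq L+\Theta_W$, and $L/S$ meets $\Theta_W/S$ trivially. By (\ref{rot}) these two spaces span the quotient.
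\end{proof}

\begin{defn}\label{rigid}
A rational subspace $S$ gives a \textit{$B$-rigid quotient} of $L\times W$ if:
\begin{itemize}
\item[1.] $L+S$ is rational and $S\subsetneq L+S\subsetneq\C^n$;
\item[2.] Equality holds in (\ref{rot});
\item[3.] Some $m\in\Z^n$ with $|m|\leq B$ annihilates $L\cap S$ but not $S$.
\end{itemize}
\end{defn}

Condition 1 never holds if $L$ is additively free. Conditions 1 and 3 imply $L\nsubseteq S$ and $S\nsubseteq L$, so that $\codim(L+S)<\min(\codim L,\codim S)$. If $L\times W$ is rotund and $W$ is geometrically non-degenerate, this minimum is at most $\dim W/S=\min(\dim W,\codim S)$, and again there is no rigid quotient. Here is a class of degenerate examples.

\begin{prop}\label{hyperplanes}
Split the coordinates into $d$ blocks, each of size at least $2$. Let $W$ be defined by $d$ equations $c_{r0}+\sum_ic_{ri}w_{ri}=0$, one for each block, with all coefficients non-zero. Let $\dim L=d$, and suppose that $\dim\pr_JL>|J|$ for every non-empty proper set $J$ of blocks, where $\pr_J$ is the projection on those blocks. Then $W$ is multiplicatively free, and $L\times W$ is rotund and has no $B$-rigid quotient for any $B$.
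\end{prop}

\begin{proof}
Freeness is clear. The annihilator of $\Theta_W$ is spanned by $d$ linear forms, one on each block, with independent generic directions. By Rado's theorem on independent transversals \cite{Rad}, their restrictions to $S$ have rank $\min_J(\dim\pr_JS+d-|J|)$. So $W/S$ has codimension $\max_J(|J|-\dim\pr_JS)$ in $T/S$, and (\ref{rot}) says that
$$\dim L/S\geq|J|-\dim\pr_JS\quad\text{for all }J.$$
For non-empty proper $J$ this holds strictly, because $\dim L/S\geq\dim\pr_JL-\dim\pr_JS$. For the two remaining $J$ it holds, and is strict unless $L\subseteq S$ or $S\subseteq L$.
\end{proof}

\begin{exa}\label{sharp}
If $W$ is the curve $w_1^N-w_2=1$ and $L$ is the line $z_2=Nz_1$, then $\exp(L)$ misses $W$. So $B$ has to grow with the degree.

Now let $W=\{w_1=1,\ w_2+w_3=1\}$ and $L=\{z_2=Nz_1\}\leq\C^3$. Then $L\times W$ is rotund and has no rigid quotient, and $L$ is $(N-1)$-free. A common point of $\exp(L)$ and $W$ would have $w_2=1$ and $w_3=0$, so there is none. Thus no $B$ works for this $W$, which is not multiplicatively free.
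\end{exa}

The conditional part of our theorem uses the Conjecture on Intersections with Tori \cite{Zil02}, that is, the Zilber--Pink conjecture for tori, in the following form.

\begin{conj}[CIT]\label{cit}
Let $X\subseteq\mathbb{G}_m^N$ be a variety over $\overline\Q$ which lies in no proper algebraic subgroup. Then the points of $X$ which lie in algebraic subgroups of codimension greater than $\dim X$ are not Zariski-dense in $X$.
\end{conj}

\section{Tropical Geometry and the Choice of Coordinates}\label{tropical}

Let $W\subseteq T$ be a complex variety of dimension $k$. Its tropicalization is a rational fan of pure dimension $k$, whose maximal cones $\sigma$ have positive integer multiplicities $m_\sigma$ \cite{MS}. Let $v_\sigma\in\bigwedge^k\Z^n$ be a primitive Pl\"ucker vector of the span of $\sigma$, and let $v(w)$ be a Pl\"ucker vector of $\Theta_w$.

\subsection{Tangent Spaces}

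\begin{lem}\label{span}
The vectors $v(w)$ and the vectors $v_\sigma$ span the same subspace of $\bigwedge^k\C^n$. In particular, this subspace is rational.
\end{lem}

\begin{proof}
Let $\omega$ be an invariant $k$-form on $T$. We show that it vanishes on $W$ if and only if it annihilates every $v_\sigma$. Compactify the smooth locus of $W$ by a simple normal crossing divisor. Each boundary component gives a vector in $\Z^n$, the orders of the coordinates along it, and $\trop(W)$ is the union of the cones spanned by the vectors of components that meet \cite[Section 2]{HKT}. Where $k$ components meet, the iterated residue of $\omega$ is its value on their $k$ vectors. So we must show that if $\omega\neq0$ on $W$, then it has a non-zero residue at a point.

Take a closed stratum $X$ of least dimension $j$ on which the iterated residue is non-zero, allowing the whole compactification. This residue is holomorphic on $X$. It is also a linear combination of forms $\frac{dg_1}{g_1}\wedge\dots\wedge\frac{dg_j}{g_j}$, with the $g_i$ invertible on a Zariski-open $X^\circ\subseteq X$. By \cite[Section 3.2]{Del} its class in $H^j(X^\circ,\C)$ is non-zero. The first description puts the class in the part of weight $j$, and the second puts it in $F^j\cap\overline{F^j}$. This forces $j=0$.
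\end{proof}

A chain $0=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_r=\C^n$ is \textit{admissible} if $S_1,\dots,S_{r-1}$ are cyclic flats. Put $G_p=S_p/S_{p-1}$. Let $\Theta_{w,p}$ be the image of $\Theta_w\cap S_p$ in $G_p$, and let $k_p$ be its dimension for generic $w$.

\begin{lem}\label{graded}
Fix an admissible chain. Suppose that $L\leq\bigoplus_pG_p$ has dimension $n-k$ and meets $\bigoplus_p\Theta_{w,p}$ non-trivially for generic $w$. Then there are cyclic flats $R_p$, with $S_{p-1}\subseteq R_p\subseteq S_p$, such that $R=\bigoplus_pR_p/S_{p-1}$ satisfies, for generic $w$,
\begin{equation}\label{excess}
\dim(L\cap R)+\sum_p\dim(\Theta_{w,p}\cap R)>\dim R.
\end{equation}
\end{lem}

\begin{proof}
Generic points are taken over a countable algebraically closed field of definition of $W$ and $L$. Let $\ell$ and $v_p(w)$ be Pl\"ucker vectors of $L$ and $\Theta_{w,p}$, so that $\ell\wedge v_1(w)\wedge\dots\wedge v_r(w)=0$.

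We first show that the points in the $r$ factors can be varied independently. The space $\Theta_{w,p}$ is tangent to a component $W_p(w)$ of a fibre of $W/S_{p-1}\to W/S_p$. By Lemma \ref{span}, the Pl\"ucker vectors of the tangent spaces of $W_p(w)$ span a rational subspace. It contains $v_p(w)$, hence it contains $v_p(w'')$ for every generic $w''$. It is spanned by vectors $v_p(w')$, where $w'$ is generic and has the same image as $w$ in $T/S_p$. For such $w'$ we have $\Theta_{w',q}=\Theta_{w,q}$ when $q>p$. So we may replace $v_p(w)$ by $v_p(w'')$ in the identity, for $p=1,\dots,r$ in turn.

Now take independent generic points $w^1,\dots,w^r$, and put $\Theta_p=\Theta_{w^p,p}$. We have shown that $N=L\cap\bigoplus_p\Theta_p$ is non-zero. Let $A_p$ be the hull of the projection of $N$ to $G_p$, and let $A=\bigoplus_pA_p$. For a fixed $p$, consider
$$L_p=A_p\cap\Big((L\cap A)+\bigoplus_{q\neq p}(\Theta_q\cap A_q)\Big).$$
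This space is defined over the field generated by the $w^q$ with $q\neq p$, and $L_p\cap\Theta_p$ is the projection of $N$ to $G_p$. Corollary \ref{axvar}, applied to $W_p(w^p)$ and $L_p$, gives $A_p=L_p+(\Theta_p\cap A_p)$. Therefore $A$ is the sum of $L\cap A$ and $\bigoplus_p(\Theta_p\cap A_p)$. These two spaces meet in $N\neq0$, so (\ref{excess}) holds for $A$.

The preimage of $A_p$ in $S_p$ is cyclic, because $S_{p-1}$ is cyclic and $A_p$ is the hull of a subspace of $\Theta_p$. Let $R_p$ be its closure, which lies in the flat $S_p$. Passing from $A$ to $R$ increases the sum and the right-hand side of (\ref{excess}) by the same amount, and does not decrease the first term.
\end{proof}

\subsection{Rescaling}

For $\ell\in\bigwedge^{n-k}\C^n$ put $\|\ell\|=\max_\sigma|\ell\wedge v_\sigma|$. Given a basis of $\Z^n$, let $E_{ji}$ be the endomorphism $z\mapsto z_ie_j$ in that basis, acting on exterior powers as a derivation.

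\begin{prop}\label{triang}
There are a finite set of bases of $\Z^n$ and a constant $C$, depending only on $\trop(W)$, with the following property. If $\ell$ is a Pl\"ucker vector of a space $L$ of dimension $n-k$ and $\|\ell\|\neq0$, then in one of these bases
$$\|E_{ji}\ell\|\leq C\|\ell\|\quad\text{for all }i\leq j.$$
\end{prop}

\begin{proof}
The statement involves only the fan, so we may fix $W$. By Lemma \ref{finite} there are finitely many admissible chains. For each, fix a basis of $\Z^n$ whose last $\dim S_p$ vectors span $S_p$ for every $p$. It identifies $\C^n$ with $\bigoplus_pG_p$. Given $0<t_1\leq\dots\leq t_r$, let $g$ act on $G_p$ as multiplication by $t_p$. Put $\kappa=\prod_pt_p^{k_p}$ and
$$\theta=\frac{\det g\cdot\|\ell\|}{|g\ell|\,\kappa}=\max_\sigma\left|\frac{g\ell}{|g\ell|}\wedge\frac{gv_\sigma}{\kappa}\right|.$$
For generic $w$, the space $\Theta_w$ has a basis with $k_p$ vectors taken from $S_p$ for each $p$. Hence $gv(w)/\kappa$ is bounded, and if all ratios $t_{p+1}/t_p$ tend to infinity it tends to a Pl\"ucker vector of $\bigoplus_p\Theta_{w,p}$. By Lemma \ref{span}, the $gv_\sigma/\kappa$ are bounded too, and so is $\theta$. Let $\theta(L)>0$ be the supremum of $\theta$ over all chains and all $t$.

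It suffices to bound $\theta(L)$ from below. Indeed, for $i\leq j$ we have $gE_{ji}g^{-1}=\lambda E_{ji}$ with $0<\lambda\leq1$, so
$$\|E_{ji}\ell\|=\frac{\max_\sigma|gE_{ji}\ell\wedge gv_\sigma|}{\det g}\leq C'\frac{|g\ell|\,\kappa}{\det g}=\frac{C'\|\ell\|}{\theta}.$$

The norm $|gz|$ is comparable to $\max_pt_p\,\mathrm{dist}(z,S_{p-1})$, uniformly in $t$. So $\theta$ changes by a bounded factor if we use another fixed splitting of the chain, or if we merge two steps for which $t_{p+1}/t_p$ is bounded.

Suppose that $\theta(L_\nu)\to0$. After merging steps and passing to a subsequence, we find one chain and maps $g_\nu$ for which all ratios $t_{p+1}/t_p$ tend to infinity, the values $\theta_\nu$ are at least $c\,\theta(L_\nu)$ for a fixed $c>0$, and $g_\nu L_\nu$ converges to some $L$. Since $\theta_\nu\to0$, Lemma \ref{span} shows that $L$ meets $\bigoplus_p\Theta_{w,p}$ non-trivially for generic $w$. Take $R_p$ and $R$ from Lemma \ref{graded}.

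Fix $0<s<1$. Let $h$ be multiplication by $s$ on $R$ and the identity on a fixed graded complement. For large $\nu$ we have $t_{p-1}\leq st_p$, so $hg_\nu$ is a scaling of the above kind for the admissible chain formed by the $S_p$ and the $R_p$. Passing from $g_\nu$ to $hg_\nu$ has three effects:
\begin{itemize}
\item the determinant is multiplied by $s^{\dim R}$;
\item $\kappa$ is multiplied by $s^{\sum_p\dim(\Theta_{w,p}\cap R)}$;
\item $|g_\nu\ell_\nu|$ is multiplied by a factor whose limit is $O(s^{\dim(L\cap R)})$.
\end{itemize}
By (\ref{excess}), $\theta(L_\nu)\geq c'\theta_\nu/s$ for large $\nu$, with $c'>0$ independent of $s$. For $s<cc'$ this is a contradiction.
\end{proof}

Now let $L$ be rational of dimension $n-k$, with $L\times W$ rotund, and let $H=\exp(L)$. Consider
$$f:H\times W\to T,\qquad f(x,w)=w/x.$$
Its degree $D$ is the number of points of $W$ in a generic coset of $H$, and $D>0$ by Proposition \ref{crit}. Let $D_{ij}$ be the degree of the map obtained from $f$ by replacing the coordinate $f_j$ with $x_i$. It is $0$ if that map is not dominant.

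\begin{coro}\label{degrees}
For all $n$ and $\Delta$ there are a finite set of automorphisms of $T$ and a constant $C$ such that, if $W$ has complexity at most $\Delta$, then after applying one of these automorphisms $D_{ij}\leq CD$ for all $i\leq j$.
\end{coro}

\begin{proof}
In an algebraic family, the tropicalization and its multiplicities are constant on the pieces of a finite constructible partition of the base, as one sees from Gr\"obner bases. So only finitely many weighted fans occur.

Let $\ell$ be a primitive Pl\"ucker vector of $L$. By the formula of Sturmfels and Tevelev \cite[Theorem 1.1]{ST}, the degree of a monomial map $H\times W\to T$ is the sum of $m_\sigma|\det_\sigma|$ over the cones $L(\mathbb{R})\times\sigma$ whose image contains a given generic point. Here $\det_\sigma$ is the determinant of the induced map of lattices. For $f$ it is $\pm\ell\wedge v_\sigma$. For the modified map it is $\pm E_{ji}\ell\wedge v_\sigma$, as one sees from the coefficient of $s$ in the determinant of $(\xi,\eta)\mapsto\eta-(1+sE_{ji})\xi$. Thus $D\geq\|\ell\|>0$ and $D_{ij}\leq\|E_{ji}\ell\|\sum_\sigma m_\sigma$, and Proposition \ref{triang} applies.
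\end{proof}

\section{Raising to Rational Powers}\label{ratsec}

\begin{thm}\label{rational}
For all $n$, $\Delta$ and $\epsilon>0$ there is $B$ with the following property. Let $W\subseteq T$ be a multiplicatively free variety and $Z\subsetneq W$ a closed subset, both of complexity at most $\Delta$. Let $L$ be a $B$-free rational subspace with $\dim L+\dim W=n$, such that $L\times W$ is rotund and has no $B$-rigid quotient. Then every coset of $H=\exp(L)$ meets $W\setminus Z$ transversally in at least $(1-\epsilon)D$ points.

Under CIT the assumption on rigid quotients can be dropped.
\end{thm}

Suppose there is a counterexample for every $B\in\mathbb{N}$. By translating $W$ and $Z$ we may assume that the coset is $H$. Take the ultraproduct, keeping the same letters. Then $W$ is a multiplicatively free variety over $K$, of some dimension $k$, the space $L\leq K^n$ satisfies (\ref{rot}), $H$ is an internal subtorus, and $D$ is a possibly infinite integer. After a change of coordinates given by Corollary \ref{degrees}, the following hold:
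\begin{itemize}
\item[(a)] $L$ lies in no proper rational subspace;
\item[(b)] Either CIT holds, or there is no rational $S$ such that $\dim W/S=\codim(L+S)>0$ and $L\cap S$ lies in a proper rational subspace of $S$;
\item[(c)] $D_{ij}\leq CD$ for $i\leq j$, with $C$ a real constant.
\end{itemize}

From now on $Z$ denotes any proper closed subset of $W$ over $K$ which contains the singular points and the points where $\Theta_w$ is not transversal to $L$. Such sets exist by Proposition \ref{crit}, and $f$ is \'etale on $H\times(W\setminus Z)$. Let $N_j(Z)$ be the number of points of $H\times(W\setminus Z)$ over $(1,\dots,1,b_{j+1},\dots,b_n)$, where the $b_i$ are independent indeterminates. We will show by induction on $j$ that
\begin{equation}\label{goal}
N_j(Z)\geq(1-\epsilon)D\quad\text{for all such $Z$ and all real }\epsilon>0.
\end{equation}
We have $N_0(Z)=D$, and the case $j=n$ contradicts the choice of the counterexamples.

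Fix $j\geq1$ and $Z$. Let $E$ be the span of $e_{j+1},\dots,e_n$, and let $E^+$ be the span of $e_j,\dots,e_n$. Let $\Omega$ be the ultrapower of an algebraic closure of $\C(b_{j+1},\dots,b_n)$. The equations
$$f_i=1\quad(i<j),\qquad f_i=b_i\quad(i>j)$$
define a smooth internal curve $Y\subseteq H\times(W\setminus Z)$ over $\Omega$, possibly reducible. Let $\overline Y$ be its smooth completion. The function $f_j$ has degree $N_{j-1}(Z)$ on $\overline Y$. The zeros of $f_j-1$ in $Y$ are simple, and there are $N_j(Z)$ of them. We call the zeros in $\overline Y\setminus Y$ \textit{lost}. For rational $S$, we write $x_S$ for the image of $x$ in $T/S$.

\subsection{Lost Zeros}

\begin{lem}\label{lost}
There are finitely many triples $(S,V,c)$, where $S\supseteq E$ is rational, $V\subseteq T/S$ is a variety over $K$ with $\dim V<\codim(L+S)$, and $c\geq1$ is an integer, such that the following holds. If $p$ is a lost zero of order $m$, then for one of these triples $x_S$ takes a value $x_S(p)\in V$ at $p$, and $\ord_p(x_S-x_S(p))\geq m/c$.
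\end{lem}

\begin{proof}
Let $K_0\subseteq K$ be a countable algebraically closed field over which $W$, $Z$ and $L$ are defined. By saturation it is enough to find, for each $p$, one triple with $V$ defined over $K_0$.

Choose a formal parameter $t$ at $p$ with $f_j=1+t^m$, and regard $x$ and $w$ as tuples of internal Laurent series in $t$ over $\Omega$. Since $p\notin Y$, either $\ord w\neq0$ or $w(p)\in Z$. The series with $\ord\geq-m/c$ for every standard $c\geq1$ form a valuation ring containing $\Omega$. Its maximal ideal $\mathfrak m$ consists of the series with $\ord\geq m/c$ for some standard $c$. Let $F$ be the residue field.

The derivations $\partial_0=t\,\partial/\partial t$ and $\partial_i=b_i\,\partial/\partial b_i$, for $i>j$, do not lower orders. So they act on $F$. Let $F_0\supseteq K$ be their field of constants, and let $\xi_i$ and $\eta_i$ be the residues of $\partial_ix/x$ and $\partial_iw/w$. Then
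$$\xi_i\in L\ \text{ for all }i,\qquad\eta_0=\xi_0,\qquad\eta_i=\xi_i+e_i\ \text{ for }i>j.$$

Let $\tau$ be the rational subspace annihilated by the $u\in\Z^n$ for which $w^u$ is a unit. The residues of these units form a point $\overline w\in(T/\tau)(F)$. Abhyankar's inequality gives
\begin{equation}\label{abh}
\trdeg(\overline w/K_0)+\dim\tau\leq k.
\end{equation}

Let $S$ be the hull of $\tau$, $E$ and the $\eta_i$. It contains the $\xi_i$, so the $\eta_i$ lie in $(L\cap S)+E$. Apply Lemma \ref{ax} to $\overline w$ and the image of this space modulo $\tau$, and take preimages. We obtain a space $\Theta\subseteq S$ of dimension $\dim\tau+\trdeg(\overline w/F_0)$, containing the $\eta_i$, such that $S=\Theta+(L\cap S)+E$. As $e_i=\eta_i-\xi_i$ for $i>j$, in fact $S=\Theta+(L\cap S)$. Since $\codim L=k$, this gives
$$\dim\Theta=k-\codim(L+S)+\dim(\Theta\cap L).$$
The image $y$ of $\overline w$ in $T/S$ has coordinates in $F_0$. Hence
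\begin{align*}
\trdeg(y/K_0)&\leq\trdeg(\overline w/K_0)-\trdeg(\overline w/F_0)\\
&=\codim(L+S)-\dim(\Theta\cap L)-\big(k-\trdeg(\overline w/K_0)-\dim\tau\big).
\end{align*}
If $\eta_0\neq0$, then $\Theta\cap L\neq0$. If $\eta_0=0$, then $\partial_0w/w\in\mathfrak m^n$, so $\ord w=0$ and $w\equiv w(p)$ modulo $\mathfrak m$. In that case $\tau=0$ and $\overline w=w(p)\in Z$, so (\ref{abh}) is strict. In both cases $\trdeg(y/K_0)<\codim(L+S)$. Let $V$ be the locus of $y$ over $K_0$.

Finally, $\xi_0\in S$ says that the coordinates of $\partial_0x_S/x_S$ lie in $\mathfrak m$. So $x_S$ takes a value in $T/S$ at $p$, and $\ord_p(x_S-x_S(p))\geq m/c$ for some $c$. Since $E\subseteq S$, we have $x_S\equiv w_S$ modulo $t^m$. Thus $x_S(p)=y$.
\end{proof}

\subsection{An Auxiliary Polynomial}

Choose coordinates on $T/S$. Vectors of $L/S$ act on polynomials as invariant vector fields, and do not increase the degree in any variable. We call their iterates \textit{$L$-derivatives}.

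\begin{lem}\label{aux}
Let $V\subseteq T/S$ be a variety over $K$ with $\dim V<\codim(L+S)$, and let $A\in\mathbb{N}$. There are $N\geq1$ and a polynomial $P$ over $K$, of degree at most $N$ in each variable, which does not vanish identically on $W/S$ and whose $L$-derivatives of order less than $AN$ all vanish on $V$.
\end{lem}

\begin{proof}
Put $n'=\dim T/S$ and $d'=\dim L/S$. Asking the $L$-derivatives of order less than $(A+n')N$ to vanish on $V$ imposes $O(N^{d'+\dim V})=O(N^{n'-1})$ linear conditions on $(N+1)^{n'}$ coefficients. For large $N$ there is a non-zero solution $P_0$.

By Proposition \ref{crit}, $L/S$ is transversal to $W/S$ at a general point. If all $L$-derivatives of $P_0$ of order at most $n'N$ vanished on $W/S$, then $P_0$ would vanish at that point to an order exceeding its total degree. So one of these derivatives is the required $P$.
\end{proof}

The next lemma is the only place where (a), (b) and the freeness of $W$ are used.

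\begin{lem}\label{nonzero}
Let $P$ be a Laurent polynomial over $K$ in $x_1,\dots,x_j$ which does not vanish identically on $W/E$. There is a proper closed set $Z'\subsetneq W$ over $K$ such that every component of $Y$ on which $P(x)$ vanishes identically lies in $H\times Z'$.
\end{lem}

\begin{proof}
Let $K_0$ be a countable algebraically closed field of definition for $W$, $Z$, $L$ and $P$. By enlarging it countably many times, we may assume that for every rational $S$ and every variety $V\subseteq T/S$ over $K_0$, the Zariski closure of $V(K)\cap H/S$ is defined over $K_0$.

Suppose the lemma fails. By saturation there is a component, with internal function field $F$, such that $P(x)=0$ in $F$ and $w\in W(F)$ is generic over $K_0$. Put $r=\dim W/E^+$. The tuple $(x_1,\dots,x_{j-1})=(w_1,\dots,w_{j-1})$ is generic in $W/E^+$, so $P(x)=0$ is a non-trivial equation for $x_j$. Hence $\trdeg(x_E/K_0)=r$.

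For $i\geq j$ let $\partial_i$ be the internal derivation of $F$ over $K$ with $\partial_if/f=e_i$. The field of constants is $K$. Since $F^n=L\oplus\Theta_w$, the vectors $\xi_i=\partial_ix/x$ span $L\cap(\Theta_w+E^+)$. Modulo $E$ this is the intersection of $L/E$ with a transversal space of dimension $r+1$, so it has dimension $r+1-\codim(L+E)$.

Let $S$ be the hull of $E$ and the $\xi_i$. Lemma \ref{ax}, applied to $x_E$, gives $S/E=\Theta+(L/E\cap S/E)$, where both summands contain the images of the $\xi_i$. Therefore
\begin{align*}
\trdeg(x_E/K)&\geq\big(\codim(L+E)-\codim(L+S)\big)+\big(r+1-\codim(L+E)\big)\\
&=r+1-\codim(L+S).
\end{align*}
The point $y=x_S\in H/S$ has coordinates in $K$, so $\trdeg(y/K_0)\leq\codim(L+S)-1$.

Put $S^+=S+E^+$. The image of $y$ in $T/S^+$ is the image of $w$, which is generic in $W/S^+$. Together with (\ref{rot}), this gives
$$\codim(L+S^+)\leq\dim W/S^+\leq\trdeg(y/K_0)\leq\codim(L+S)-1\leq\codim(L+S^+).$$
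So equality holds throughout. In particular $e_j\notin L+S$, which means that $S$ is a hyperplane of $S^+$ containing $L\cap S^+$. By (a), $S^+$ is a proper subspace, and so $\dim W/S^+>0$ because $W$ is multiplicatively free. Thus $S^+$ is a subspace of the kind excluded in (b). This finishes the proof in the unconditional case.

Now assume CIT. Let $V$ be the locus of $y$ over $K_0$, and let $q=\codim(L+S)$, so that $\dim V=q-1$. By the choice of $K_0$, the set $V(K)\cap H/S$ is Zariski-dense in $V$. Let $G$ be the smallest subtorus of $T/S$ with a coset containing $V$. As $V$ dominates the free variety $W/S^+$, the torus $G$ has codimension at most $1$. By (a), the internal subgroup $G\cap H/S$ has codimension $q$ in $G$.

Let $V$ be defined over a subfield of $K_0$ of finite transcendence degree $s$, and take $N\geq s+q$. By saturation there are $y_0,\dots,y_N\in V(K)\cap H/S$ which are independent generic points over $K_0$. The point $u=(y_1/y_0,\dots,y_N/y_0)$ lies in no proper algebraic subgroup of $G^N$ over $\overline\Q$, because no non-trivial character of $G$ is constant on $V/y_0$. Its locus $X$ over $\overline\Q$ has dimension at most $s+(N+1)(q-1)<Nq$. Yet $u$ lies in an internal algebraic subgroup of codimension $Nq$. Conjecture \ref{cit} for $X$, transferred to the ultrapower, puts $u$ in a proper closed subset of $X$ over $\overline\Q$. This is a contradiction.
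\end{proof}

\subsection{Counting Solutions}

\begin{proof}[Proof of Theorem \ref{rational}]
Assume (\ref{goal}) for $j-1$, and fix $A\geq1$. For each triple $(S,V,c)$ of Lemma \ref{lost}, take $N$ and $P$ from Lemma \ref{aux}. Since $E\subseteq S$, the function $P(x_S)$ is a Laurent polynomial in $x_1,\dots,x_j$. By Lemma \ref{nonzero} there is a proper closed $Z'\supseteq Z$ such that none of these functions vanishes identically on a component of $Y$ not contained in $H\times Z'$. Let $Y'\subseteq\overline Y$ be the completion of the union of these components. The degree of $f_j$ on $Y'$ is $N_{j-1}(Z')$.

The points of $Y'$ at which $x_i$ takes a general value are isolated points in a fibre of the map defining $D_{ij}$, and they lie in the smooth locus of $H\times W$. So for $i\leq j$ the degree of $x_i$ on $Y'$ is at most $D_{ij}\leq CD$. Counting poles, we see that $P(x_S)$ has at most $C_SND$ zeros on $Y'$, with multiplicity. Here $C_S$ depends only on $C$ and the coordinates on $T/S$.

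Let $p\in Y'$ be a lost zero of order $m$ which belongs to the triple $(S,V,c)$. Near $p$ we have $x_S=x_S(p)\exp(\lambda)$, where $\lambda$ is a power series with values in $L/S$ and of order at least $m/c$. Since $x_S(p)\in V$, Taylor's formula gives $\ord_pP(x_S)\geq ANm/c$. So the orders of these lost zeros add up to at most $cC_SD/A$. Summing over the triples,
$$N_j(Z)\geq N_{j-1}(Z')-\frac{D}{A}\sum_{(S,V,c)}cC_S.$$
The triples do not depend on $A$, and the inductive hypothesis applies to $Z'$. Taking $A$ large proves (\ref{goal}) for $j$.
\end{proof}

\begin{coro}\label{higher}
In Theorem \ref{rational}, drop the assumption that $\dim L+\dim W=n$. Then, for $B$ depending only on $n$ and $\Delta$, every coset of $H$ meets $W\setminus Z$.
\end{coro}

\begin{proof}
We may assume $H\neq T$. If $\dim W>\codim L$, replace $W$ by a very general hyperplane section $W_1$. It is irreducible, multiplicatively free and not contained in $Z$, and $\dim W_1/S=\min(\dim W/S,\dim W-1)$ for every rational $S$. So $L\times W_1$ is rotund. No rigid quotient is created, because $\dim W-1\geq\codim L>\codim(L+S)$ whenever $S\nsubseteq L$. Repeat until the dimensions are complementary, and take $\epsilon=1/2$.
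\end{proof}

Bernstein's theorem \cite{Ber} says that $d$ Laurent polynomials in $d$ variables with generic coefficients have $\mathrm{MV}$ common zeros in $(\ctimes)^d$, where $\mathrm{MV}$ is the normalized mixed volume of their Newton polytopes. For sparse systems we can trade genericity of the coefficients for finitely many conditions on the exponents.

\begin{coro}\label{bernstein}
For all $d$, $m$ and $\epsilon>0$ there is $B$ with the following property. Consider a system
$$c_{r0}+\sum_{i=1}^{m_r}c_{ri}x^{u_{ri}}=0\qquad(r=1,\dots,d),$$
where $2\leq m_r\leq m$, $u_{ri}\in\Z^d$, and the coefficients are arbitrary non-zero complex numbers. Suppose that:
\begin{itemize}
\item[1.] The $u_{ri}$ satisfy no non-trivial linear relation with integer coefficients of absolute value at most $B$;
\item[2.] For $0<s<d$, the exponents of any $s$ equations span a space of dimension greater than $s$.
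\end{itemize}
Then the system has at least $(1-\epsilon)\mathrm{MV}$ non-degenerate solutions in $(\ctimes)^d$.
\end{coro}

\begin{proof}
The exponents span $\Q^d$, so $x\mapsto(x^{u_{ri}})$ is an isogeny, of some degree $e$, onto a subtorus $H$. Its Lie algebra $L$ is $B$-free. By Proposition \ref{hyperplanes}, the unconditional part of Theorem \ref{rational} applies and gives at least $(1-\epsilon)eD$ non-degenerate solutions. By Bernstein's theorem $eD=\mathrm{MV}$.
\end{proof}

\section{Raising to Complex Powers}\label{compsec}

\begin{thm}\label{main}
For all $n$ and $\Delta$ there is $B$ with the following property. Let $W\subseteq(\ctimes)^n$ be a multiplicatively free variety and $Z\subsetneq W$ a closed subset, both of complexity at most $\Delta$. Let $L\leq\C^n$ be a $B$-free linear space such that $L\times W$ is rotund and has no $B$-rigid quotient. Then $\exp(L)\cap(W\setminus Z)\neq\varnothing$.

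Under CIT the assumption on rigid quotients can be dropped.
\end{thm}

\begin{proof}
Add to $Z$ the singular points of $W$ and the points where $L+\Theta_w\neq\C^n$. By Proposition \ref{crit}, $Z$ remains a proper closed subset. Its complexity is bounded in terms of $n$ and $\Delta$, independently of $L$. Take $B$ from Corollary \ref{higher} for this bound.

Let $Q$ be the hull of $L$. It is $B$-free, and $Q\times W$ is rotund. Suppose that $S$ gives a $B$-rigid quotient of $Q\times W$. Then
$$\codim(Q+S)=\dim W/S\geq\codim(L+S),$$
so $L+S=Q+S$. As $L\cap S\subseteq Q\cap S$, the same $S$ gives a $B$-rigid quotient of $L\times W$. So Corollary \ref{higher} applies to $Q$, and there is a point $w\in\exp(Q)\cap(W\setminus Z)$.

The varieties $W$ and $\exp(Q)$ are transversal at $w$. Hence the component $W'$ of their intersection through $w$ is smooth there, with tangent space $\Theta_w\cap Q$. From $L+\Theta_w=\C^n$ and $L\subseteq Q$ we get $L+(\Theta_w\cap Q)=Q$. By Proposition \ref{crit}, $L\times W'$ is rotund in $Q\times\exp(Q)$, and it is additively free there by the definition of $Q$. Theorem \ref{gal} shows that $\exp(L)\cap W'$ is Zariski-dense in $W'$. Since $w\in W'\setminus Z$, it contains a point outside $Z$.
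\end{proof}

Applying the theorem to all translates of $W$ extends the result of Dill and Gallinaro to complex subspaces, uniformly in $W$.

\begin{coro}
For all $n$ and $\Delta$ there is $B$ such that $\exp(L)\cdot W=(\ctimes)^n$ whenever $W$ is geometrically non-degenerate of positive dimension and complexity at most $\Delta$, and $L\leq\C^n$ is $B$-free with $\dim L+\dim W\geq n$.
\end{coro}

\begin{proof}
Such a $W$ is multiplicatively free and $L\times W$ is rotund. We saw after Definition \ref{rigid} that there is no rigid quotient.
\end{proof}

\begin{exa}
We end with a degenerate $W$. Consider the system
$$\begin{cases}
1+e^{z_1}+e^{z_2}=0\\
1+ae^{\alpha z_1+\beta z_2}+be^{\gamma z_1+\delta z_2}=0
\end{cases}$$
with complex parameters, where $ab\neq0$ and $\alpha\delta-\beta\gamma\neq0$. Theorem \ref{gal} gives a solution provided that $m_1(\alpha,\beta)+m_2(\gamma,\delta)\neq(m_3,m_4)$ for all non-zero $m\in\Z^4$. By Proposition \ref{hyperplanes} and Theorem \ref{main}, it is enough to check this for $|m|\leq B$, where $B$ is an absolute constant.
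\end{exa}

\begin{thebibliography}{BCCT08}
\bibitem[AKM23]{AKM} V. Aslanyan, J. Kirby and V. Mantova, A geometric approach to some systems of exponential equations, \textit{Int. Math. Res. Not.} (2023), arXiv:2105.12679.
\bibitem[Ax71]{Ax} J. Ax, On Schanuel's conjectures, \textit{Ann. of Math.} 93 (1971), 252--268.
\bibitem[BK18]{BK18} M. Bays and J. Kirby, Pseudo-exponential maps, variants, and quasiminimality, \textit{Algebra Number Theory} 12 (2018), 493--549.
\bibitem[BCCT08]{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, The Brascamp--Lieb inequalities: finiteness, structure and extremals, \textit{Geom. Funct. Anal.} 17 (2008), 1343--1415.
\bibitem[Ber75]{Ber} D. N. Bernstein, The number of roots of a system of equations, \textit{Funct. Anal. Appl.} 9 (1975), 183--185.
\bibitem[BM17]{BM} W. D. Brownawell and D. Masser, Zero estimates with moving targets, \textit{J. London Math. Soc.} 95 (2017), 441--454.
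\bibitem[CZ08]{CZ} P. Corvaja and U. Zannier, Some cases of Vojta's conjecture on integral points over function fields, \textit{J. Algebraic Geom.} 17 (2008), 295--333.
\bibitem[Del71]{Del} P. Deligne, Th\'eorie de Hodge II, \textit{Publ. Math. IH\'ES} 40 (1971), 5--57.
\bibitem[DG25]{DG} G. A. Dill and F. Gallinaro, Likely intersections in powers of the multiplicative group, arXiv:2506.07550.
\bibitem[Gal23]{Gal23} F. Gallinaro, Exponential sums equations and tropical geometry, \textit{Selecta Math.} 29 (2023), arXiv:2203.13767.
\bibitem[HKT09]{HKT} P. Hacking, S. Keel and J. Tevelev, Stable pair, tropical, and log canonical compactifications of moduli spaces of del Pezzo surfaces, \textit{Invent. Math.} 178 (2009), 173--227.
\bibitem[Kir19]{Kir19} J. Kirby, Blurred complex exponentiation, \textit{Selecta Math.} 25 (2019).
\bibitem[MS15]{MS} D. Maclagan and B. Sturmfels, \textit{Introduction to Tropical Geometry}, American Mathematical Society, 2015.
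\bibitem[MM23]{MM} V. Mantova and D. Masser, Polynomial-exponential equations -- some new cases of solvability, arXiv:2303.05592.
\bibitem[NWY08]{NWY} J. Noguchi, J. Winkelmann and K. Yamanoi, The second main theorem for holomorphic curves into semi-abelian varieties II, \textit{Forum Math.} 20 (2008), 469--503.
\bibitem[Rad42]{Rad} R. Rado, A theorem on independence relations, \textit{Quart. J. Math.} 13 (1942), 83--89.
\bibitem[ST08]{ST} B. Sturmfels and J. Tevelev, Elimination theory for tropical varieties, \textit{Math. Res. Lett.} 15 (2008), 543--562.
\bibitem[Zil02]{Zil02} B. Zilber, Exponential sums equations and the Schanuel conjecture, \textit{J. London Math. Soc.} 65 (2002), 27--44.
\bibitem[Zil05]{Zil05} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, \textit{Ann. Pure Appl. Logic} 132 (2005), 67--95.
\end{thebibliography}

\end{document}
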